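\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\newtheorem{hypothesis}[definition]{Hypothesis}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\gHom}{\underline{Hom}}
\DeclareMathOperator{\gExt}{\underline{Ext}}
\DeclareMathOperator{\gEnd}{\underline{End}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\depth}{depth}
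\DeclareMathOperator{\GK}{GKdim}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Unique factorization in regular algebras of dimension four]{Unique factorization in four-dimensional Artin--Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{AS-regular algebra, reflexive ideal, normal element, maximal order, noncommutative projective scheme, splitting criterion}
\subjclass[2020]{16E65, 16S38, 14A22, 16U30, 16H10}

\begin{abstract}
Regular local rings are factorial, and one may ask whether noetherian AS-regular algebras are factorial as well. In this paper, we answer this question for connected graded algebras of global and Gelfand--Kirillov dimension four: every reflexive two-sided ideal is generated by a normal element. We assume neither a polynomial identity, nor the Auslander condition, nor the existence of any normal element. The proof rests on a splitting criterion for reflexive sheaves on a noncommutative projective three-space. As applications, we show that every graded prime quotient of dimension three is a hypersurface, and that such an algebra is determined up to graded Morita equivalence, among algebras of depth at least three, by its category of tails and the shift. The question is left open in dimension five and above.
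\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Auslander and Buchsbaum \cite{AuB} proved that a regular local ring is a unique factorization domain. In a noncommutative noetherian domain, divisors are replaced by reflexive two-sided ideals. If the ring is a maximal order, these ideals generate a free abelian group with the reflexive primes as a basis, and unique factorization means that each of them is generated by a normal element. Stafford \cite{St} proved that connected graded Auslander regular Cohen--Macaulay algebras are maximal orders, so the divisor theory is available for the regular algebras of Artin and Schelter \cite{AS} whenever they have these two properties.

Noncommutative unique factorization was introduced by Chatters and Jordan \cite{Ch,CJ}, in a stronger form which also requires every nonzero prime to contain a principal prime. It has been established for several families with a special presentation, for example the torsion-free CGL extensions of Launois, Lenagan and Rigal \cite{LLR}. For Iwasawa algebras, the question whether reflexive primes are principal arises in the structure theory of Coates, Schneider and Sujatha \cite{CSS}; see also \cite{AB}. The graded form of the problem is the following.

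\begin{question}\label{question}
Let $A$ be a noetherian connected graded AS-regular algebra. Is every nonzero reflexive ideal of $A$ generated by a normal element?
\end{question}

The commutative proofs use localization together with determinants or the rigidity of Tor. None of these tools is at hand for a general AS-regular algebra.

In dimension three there is a homological substitute. A reflexive module then has projective dimension at most one. If its endomorphism ring is Cohen--Macaulay, it has no self-extensions, and Nakayama's lemma makes it free. Arguments of this kind go back to Auslander and Goldman \cite{AG} and Ramras \cite{Ra}. They are used by Iyama and Wemyss \cite{IW} for three-dimensional noncommutative crepant resolutions, and by Chan and Ingalls \cite[Section 8]{CI} for local orders of global dimension three. In dimension four a reflexive module can have projective dimension two, and the vanishing of $\operatorname{Ext}^1$ is no longer enough for Nakayama's lemma to apply.

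In this paper, we treat dimension four under the following hypothesis.

\begin{hypothesis}\label{hyp}
$A$ is a noetherian connected graded AS-regular domain over a field $k$, of global dimension $4$ and GK-dimension $4$.
\end{hypothesis}

A noetherian AS-regular algebra of global and GK-dimension $4$ is a domain by a theorem of Artin, Tate and Van den Bergh \cite[Theorem 3.9]{ATV}. We list this property only because it is used throughout. The field and the degrees of the generators are arbitrary.

\begin{theorem}[Theorem \ref{factorial}]\label{intro-factorial}
Suppose that Hypothesis \ref{hyp} holds. Then every nonzero ideal of $A$ which is reflexive as a right module is generated by a normal element. Moreover, $A$ is a maximal order.
\end{theorem}

The main step is a splitting criterion. Luk and Yau \cite{LY} showed that a vector bundle $\mathcal{E}$ on projective space splits if $H^1(\mathcal{E}nd(\mathcal{E})(n))=0$ for all $n$. Huneke and Wiegand \cite{HW} derived criteria of this type from the rigidity of Tor. We prove the analogue for the noncommutative projective scheme $\qgr A$.

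\begin{theorem}[Theorem \ref{splitting}]\label{intro-splitting}
Suppose that Hypothesis \ref{hyp} holds. Let $M$ be a finitely generated graded reflexive $A$-module with image $\cM$ in $\qgr A$. If $\operatorname{Ext}^1_{\qgr A}(\cM,\cM(n))=0$ for all $n\in\mathbb{Z}$, then $M$ is free.
\end{theorem}

To prove it, we attach the second local cohomology module $E$ of $M$ to $M$, obtaining a three-term complex $X$ of free modules. The assumption forces $\gExt^1_A(X,E)=0$. So the Euler characteristic of the pair $(X,E)$ is positive unless $E=0$, while a count of ranks shows that it is never positive.

To apply the criterion to an ideal, we need two further tools. One is Van den Bergh's theorem \cite{V} that the left and right local cohomologies of a noetherian bimodule agree. The other is the parity argument for Hilbert series which goes back to \cite{ATV}. Together they replace both localization and the Auslander condition.

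We obtain the following consequences. The first says that every integral two-sided surface in a noncommutative $\mathbb{P}^3$ has a single equation.

\begin{corollary}[Corollaries \ref{hypersurface}, \ref{centre} and \ref{rigidity}]
Suppose that Hypothesis \ref{hyp} holds.
\begin{itemize}
\item[(1)] Every graded prime ideal $P$ with $\GK A/P=3$ is generated by a normal element, and $A/P$ is AS-Gorenstein.
\item[(2)] Every nonzero central element of the quotient division ring of $A$ is a quotient of two normal elements of $A$.
\item[(3)] Let $B$ be a right noetherian, locally finite, bounded below graded algebra of depth at least $3$. If there is an equivalence $\qgr B\cong\qgr A$ commuting with the shifts, then $B$ is graded Morita equivalent to $A$.
\end{itemize}
\end{corollary}

We do not answer Question \ref{question} in dimension five or more. Remark \ref{dimension-five} indicates the step at which the argument stops.

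This paper is organized as follows. Section \ref{preliminaries} collects the facts about local cohomology and Hilbert series that we use. In Section \ref{section-splitting}, we prove Theorem \ref{intro-splitting} and apply it to equivalences of noncommutative projective schemes. In Section \ref{section-bimodules}, we estimate the growth of some noetherian bimodules and show that graded reflexive ideals are principal. Section \ref{section-factorization} extends this to all reflexive ideals and contains the remaining applications. In Section \ref{examples}, two examples show the role of the hypotheses.

\section{Preliminaries}\label{preliminaries}

\subsection{Notations and conventions}
Throughout Sections \ref{preliminaries}--\ref{section-factorization}, $A$ satisfies Hypothesis \ref{hyp}, and $\m=A_{\geqslant1}$. Modules are right modules unless stated otherwise, and left modules are identified with modules over $A^o$.

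We write $\Gr A$ for the category of graded modules and $\gr A$ for the subcategory of finitely generated ones. The shift is given by $M(n)_i=M_{n+i}$. The symbols $\gHom$ and $\gExt$ denote the direct sums of Hom and Ext over all shifts, and $D$ denotes the graded $k$-dual. The AS-regular condition says that, on either side, $\gExt^i_A(k,A)=0$ for $i\neq4$ and $\gExt_A^4(k,A)\cong k(l)$ for an integer $l$.

A graded bimodule over $A$, central over $k$, is called \emph{noetherian} if it is finitely generated on both sides.

Let $F$ be the quotient division ring of $A$. A finitely generated module $M$ is \emph{Goldie torsion} if $M\otimes_AF=0$, or equivalently if its dual $M^*=\operatorname{Hom}_A(M,A)$ is zero. It is \emph{reflexive} if $M\to M^{**}$ is bijective. Since $A$ is a noetherian domain, the reflexive modules are the kernels of maps between finitely generated free modules. In particular, duals are reflexive.

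For a nonzero ideal $I$, we make the identifications
\[
I^*=\{q\in F\mid qI\subseteq A\},\qquad I^{**}=\{q\in F\mid I^*q\subseteq A\}.
\]
Then $I^{**}$ is an ideal containing $I$, it is graded if $I$ is, and $(I^{**})^*=I^*$. We call $I$ a \emph{reflexive ideal} if $I=I^{**}$. A nonzero element $f\in A$ is \emph{normal} if $fA=Af$.

\subsection{Local cohomology}
Let $\Gamma_A(M)$ be the largest $\m$-power torsion submodule of $M$. For a complex $X$, set
\[
\depth_AX=\inf\{i\mid R^i\Gamma_A(X)\neq0\}.
\]
We use the following results of Yekutieli and Van den Bergh.

\begin{theorem}\label{duality}\cite[Corollary 4.14]{Ye}, \cite[Corollary 4.8, Theorem 5.1]{V}
There is a graded bimodule $U$, obtained from $A(-l)$ by twisting one side by a graded automorphism, with the following properties.
\begin{itemize}
\item[(1)] For $X\in\D^b(\gr A)$, there are isomorphisms $DR^i\Gamma_A(X)\cong\gExt_A^{4-i}(X,U)$. They are bimodule isomorphisms if $X$ is a complex of bimodules. The same holds over $A^o$.
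\item[(2)] If $X$ is a bounded complex of graded bimodules with noetherian cohomology, then $R^i\Gamma_A(X)\cong R^i\Gamma_{A^o}(X)$ as bimodules for all $i$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{basic}
Let $X\in\D^b(\gr A)$ and $M\in\gr A$.
\begin{itemize}
\item[(1)] Each $R^i\Gamma_A(X)$ is locally finite and bounded above, $\gExt^4_A(M,A)$ is finite-dimensional, and $\depth_AA=4$.
\item[(2)] Suppose that $\depth_AX\geqslant r$. Then the minimal free resolution of $X$ is concentrated in cohomological degrees $\geqslant r-4$. Moreover, $\gExt^i_A(E,X)=0$ for all $i<r$ and all finite-dimensional graded modules $E$.
\item[(3)] If $M$ is reflexive, then $\depth_AM\geqslant2$ and $R^2\Gamma_A(M)$ is finite-dimensional.
\item[(4)] If $N$ is a noetherian bimodule, then so is $\gExt^i_A(N,A)$ for every $i$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) This follows from Theorem \ref{duality}(1), since $\Gamma_A(M)$ is finite-dimensional.

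(2) Suppose that the leftmost term of the minimal resolution lies in degree $-s$. Then $\gExt^s_A(X,A)\neq0$ by Nakayama's lemma, and hence $4-s\geqslant r$. The second assertion holds because $R\gHom_A(E,X)\cong R\gHom_A(E,R\Gamma_A(X))$.

(3) Choose an exact sequence $0\to M\to F_0\to F_1\to T\to0$ with $F_0,F_1$ finitely generated free. Then $R^i\Gamma_A(M)\cong R^{i-2}\Gamma_A(T)$ for $i\leqslant3$.

(4) By Theorem \ref{duality}, $\gExt^i_A(N,U)\cong\gExt^i_{A^o}(N,U)$ as bimodules. The first is finitely generated on the left and the second on the right.
\end{proof}

\subsection{Quotient categories}
Let $\qgr A$ be the quotient of $\gr A$ by the finite-dimensional modules. We write $\pi$ for the quotient functor on all graded modules, $\omega$ for its right adjoint, and $\cM=\pi M$, $\cA=\pi A$. The direct sums over all shifts of Hom and Ext in $\qgr A$ are denoted by $\gHom_{\cA}$ and $\gExt_{\cA}$.

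For $M\in\gr A$, there is a triangle
\begin{equation}\label{triangle}
R\Gamma_A(M)\to M\to R\omega(\cM)\to R\Gamma_A(M)[1].
\end{equation}
We have $R\Gamma_A(R\omega(\cM))=0$ and $\gExt^i_{\cA}(\pi N,\cM)\cong\gExt^i_A(N,R\omega(\cM))$ for $N\in\gr A$. In particular, $\gExt^i_{\cA}(\cA,\cM)\cong R^{i+1}\Gamma_A(M)$ for $i\geqslant1$. See \cite[Section 7]{AZ}.

\subsection{Hilbert series}
Let $H_M(t)=\sum_n(\dim_kM_n)t^n$. For $X\in\D^b(\gr A)$, let $H_X$ be the alternating sum of the Hilbert series of its cohomology modules. A finite free resolution gives
\[
H_A=\frac1{p(t)},\qquad H_X=\frac{f_X(t)}{p(t)},
\]
where $p=f_k$ and $f_X\in\mathbb{Z}[t^{\pm1}]$. The same resolution shows that, for $Y\in\gr A$,
\begin{equation}\label{euler}
\sum_i(-1)^iH_{\gExt^i_A(X,Y)}(t)=f_X(t^{-1})H_Y(t).
\end{equation}
Taking $X=k$ and $Y=A$ gives $p(t^{-1})=t^{-l}p(t)$. Hence
\begin{equation}\label{functional}
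\sum_i(-1)^iH_{\gExt^i_A(X,A)}(t)=t^{-l}H_X(t^{-1}).
\end{equation}

For $0\neq M\in\gr A$, the GK-dimension $g$ of $M$ is the order of the pole of $H_M$ at $1$. Moreover,
\[
H_M(t)\sim e(M)(1-t)^{-g}\quad\text{as }t\to1^-,
\]
with $e(M)>0$; see \cite[Proposition 2.21]{ATV}. We give the zero module GK-dimension $0$. These facts have the following consequences.
\begin{itemize}
\item The polynomial $p$ vanishes to order exactly $4$ at $1$, and $f_M(1)\geqslant0$.
\item A module is Goldie torsion if and only if it has GK-dimension at most $3$.
\item For a fixed $g$, the numbers $e(M)$ lie in a discrete subgroup of $\mathbb{R}$.
\item A noetherian bimodule has the same GK-dimension on both sides.
\end{itemize}

\begin{lemma}\label{parity}
Let $M$ be an infinite-dimensional module in $\gr A$ or $\gr A^o$. If $\gExt^i(M,A)$ is finite-dimensional for all $i\neq j$, then $\GK M\equiv j\pmod2$.
\end{lemma}
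\begin{proof}
Let $g=\GK M\geqslant1$. As $t\to1^-$, the right-hand side of \eqref{functional} is asymptotic to $(-1)^ge(M)(1-t)^{-g}$. The left-hand side differs by a Laurent polynomial from $(-1)^j$ times a series with nonnegative coefficients. Comparing signs gives the result.
\end{proof}

\section{Splitting of sheaves on noncommutative projective three-spaces}\label{section-splitting}

In this section, we prove the splitting criterion. We then apply it to equivalences of noncommutative projective schemes.

\subsection{The splitting criterion}
Let $M\in\gr A$ be such that $\depth_AM\geqslant2$ and $E=R^2\Gamma_A(M)$ is finite-dimensional. By Lemma \ref{basic}(3), every reflexive module has these properties. Define
\[
X_M=\big(\tau_{\leqslant1}R\omega(\cM)\big)[1].
\]

\begin{lemma}\label{complex}
Keep the notation above, and let $X=X_M$.
\begin{itemize}
\item[(1)] There is a triangle $M[1]\to X\to E\to M[2]$. In particular, $X\in\D^b(\gr A)$.
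\item[(2)] $\depth_AX\geqslant2$, and the minimal free resolution of $X$ is concentrated in degrees $-2,-1,0$.
\item[(3)] $\gExt^0_A(M,X)\cong\gExt^1_{\cA}(\cM,\cM)$.
\item[(4)] If $M$ is a noetherian bimodule, then $X$ and the triangle in {\rm(1)} are defined in the derived category of graded bimodules, and $\depth_{A^o}X\geqslant2$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{triangle}, the complex $R\omega(\cM)$ has cohomology $M$ in degree $0$, cohomology $E$ in degree $1$, and none in negative degrees. This gives (1).

Let $Z=\tau_{\geqslant2}R\omega(\cM)$. Since $R\Gamma_A$ kills $R\omega(\cM)$, we have $R\Gamma_A(X)\cong R\Gamma_A(Z)$, which lies in degrees $\geqslant2$. The complex $X$ has no cohomology in positive degrees, so (2) follows from Lemma \ref{basic}(2).

The complex $R\gHom_A(M,Z)$ also lies in degrees $\geqslant2$. Hence
\[
\gExt^1_A(M,\tau_{\leqslant1}R\omega(\cM))\cong\gExt^1_A(M,R\omega(\cM)),
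\]
which is (3).

For (4), compute the map $R\Gamma_A(M)\to M$ from an injective resolution of $M$ as a graded bimodule. The cohomology bimodules $M$ and $E$ of $X$ are noetherian, so Theorem \ref{duality}(2) applies to $X$.
\end{proof}

\begin{theorem}\label{splitting}
Let $M\in\gr A$ be such that $\depth_AM\geqslant2$ and $R^2\Gamma_A(M)$ is finite-dimensional. If $\gExt^1_{\cA}(\cM,\cM)=0$, then $M$ is free.
\end{theorem}
\begin{proof}
Write $X=X_M$ and $E=R^2\Gamma_A(M)$. Applying $\gHom_A(-,X)$ to the triangle of Lemma \ref{complex}(1) gives an exact sequence
\[
\gExt^1_A(E,X)\to\gExt^1_A(X,X)\to\gExt^0_A(M,X).
\]
The first term is zero by Lemmas \ref{complex}(2) and \ref{basic}(2). The last term is zero by Lemma \ref{complex}(3) and the assumption. So $\gExt^1_A(X,X)=0$.

Applying $\gHom_A(X,-)$ to the same triangle gives an exact sequence
\[
\gExt^1_A(X,X)\to\gExt^1_A(X,E)\to\gExt^3_A(X,M).
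\]
The last term is zero because the resolution of $X$ has no term in degree $-3$. So $\gExt^1_A(X,E)=0$.

By Lemma \ref{complex}(2), $\gExt^i_A(X,E)=0$ unless $0\leqslant i\leqslant2$. Also $\gExt^0_A(X,E)=\gEnd_A(E)$. Evaluating \eqref{euler} at $t=1$ therefore gives
\[
\dim_k\gEnd_A(E)+\dim_k\gExt^2_A(X,E)=f_X(1)\dim_kE.
\]
Now $f_X=f_E-f_M$, and $f_E=pH_E$ vanishes at $1$. Thus the right-hand side equals $-f_M(1)\dim_kE$, which is at most $0$. It follows that $E=0$.

Consequently $\depth_AM\geqslant3$, so $M$ has projective dimension at most $1$. Moreover $X=M[1]$. Hence
\[
M\otimes_A\gExt^1_A(M,A)\cong\gExt^1_A(M,M)=\gExt^0_A(M,X)=0.
\]
If $M\neq0$, then $M$ maps onto a shift of $k$, and so $k\otimes_A\gExt^1_A(M,A)=0$. Nakayama's lemma gives $\gExt^1_A(M,A)=0$. Therefore $M$ is free.
\end{proof}

\begin{remark}\label{dimension-five}
In dimension five, the resolution of $X_M$ may have four terms. Then $\gExt^3_A(X,M)$ need not vanish, and $\gExt^3_A(X,E)$ enters the Euler characteristic with a negative sign. We do not know how to control these groups.
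\end{remark}

\subsection{Equivalences commuting with the shift}
Following \cite{LW}, a $\mathbb{Z}$-graded algebra is called \emph{commonly graded} if it is locally finite and bounded below. Let $B$ be a right noetherian commonly graded algebra with $\depth_BB\geqslant3$. By \cite[Lemmas 2.4 and 2.5]{LW},
\begin{equation}\label{tails-B}
\gEnd_{\cB}(\cB)\cong B\qquad\text{and}\qquad\gExt^1_{\cB}(\cB,\cB)\cong R^2\Gamma_B(B)=0.
\end{equation}

\begin{corollary}\label{rigidity}
Let $B$ be a right noetherian commonly graded algebra with $\depth_BB\geqslant3$. Suppose that there is a $k$-linear equivalence $\qgr B\to\qgr A$ commuting with the shifts. Then $B\cong\gEnd_A\big(\bigoplus_{i=1}^nA(r_i)\big)$ as graded algebras, for some integers $r_1,\dots,r_n$.
\end{corollary}
\begin{proof}
Let $\cM$ be the image of $\cB$. By \eqref{tails-B}, $\gEnd_{\cA}(\cM)\cong B$ and $\gExt^1_{\cA}(\cM,\cM)=0$. Every object $\cK$ of $\qgr A$ is a quotient of a finite direct sum of shifts of $\cM$. So $\gHom_{\cA}(\cK,\cM)$ is bounded below.

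In particular, $M=\omega\cM$ is bounded below. Choose $M_0\in\gr A$ with $\pi M_0\cong\cM$. By \eqref{triangle}, the cokernel of $M_0\to M$ is $R^1\Gamma_A(M_0)$. This cokernel is bounded below, and hence finite-dimensional by Lemma \ref{basic}(1). So $M$ is finitely generated. Since $M\cong\omega\pi M$, we also have $\depth_AM\geqslant2$.

Next, choose an exact sequence $0\to\cK\to\cP\to\cA\to0$, where $\cP$ is a finite direct sum of shifts of $\cM$. Since $\gExt^1_{\cA}(\cP,\cM)=0$, the space $R^2\Gamma_A(M)\cong\gExt^1_{\cA}(\cA,\cM)$ is a quotient of $\gHom_{\cA}(\cK,\cM)$. So it is bounded below, and hence finite-dimensional.

By Theorem \ref{splitting}, $M$ is free. Finally, $B\cong\gEnd_{\cA}(\cM)\cong\gEnd_A(M)$.
\end{proof}

\section{Noetherian bimodules and graded reflexive ideals}\label{section-bimodules}

In this section, we verify the assumption of Theorem \ref{splitting} for graded reflexive ideals. Since the Auslander condition is not assumed, we first prove the dimension estimates that we need.

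\subsection{Thin modules}

\begin{definition}
A module $Y\in\gr A^o$ is called \emph{thin} if $\gHom_{A^o}(Y,A)=\gExt^1_{A^o}(Y,A)=0$ and $\gExt^2_{A^o}(Y,A)$ is finite-dimensional.
\end{definition}

\begin{lemma}\label{thin}
\begin{itemize}
\item[(1)] If $M\in\gr A$ is reflexive, then $\gExt^1_A(M,A)$ is thin.
\item[(2)] The cokernel of a homomorphism between thin modules is thin.
\item[(3)] A thin module has GK-dimension $0$, $1$ or $3$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $N=\gExt^1_A(M,A)$ and $N_2=\gExt^2_A(M,A)$. By Lemma \ref{basic}(3) and Theorem \ref{duality}(1), $N_2$ is finite-dimensional and $\gExt^i_A(M,A)=0$ for $i\geqslant3$. Put $T=\tau_{\geqslant1}R\gHom_A(M,A)$ and $(-)^\vee=R\gHom_{A^o}(-,A)$.

Dualizing the triangle $M^*\to R\gHom_A(M,A)\to T$ gives a triangle
\[
T^\vee\to M\to(M^*)^\vee.
\]
The second map is bijective on $H^0$. So $H^i(T^\vee)=0$ for $i\leqslant1$.

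Dualizing the triangle $N[-1]\to T\to N_2[-2]$ gives exact sequences
\[
H^i(T^\vee)\to\gExt^{i+1}_{A^o}(N,A)\to\gExt^{i+3}_{A^o}(N_2,A).
\]
The last term is zero for $i\leqslant0$ and finite-dimensional for $i=1$. This proves (1).

(2) Let $Y_1\to Y_0$ be a map of thin modules, with kernel $K$, image $Z$ and cokernel $Y$. All five modules are Goldie torsion. Since $\gHom_{A^o}(K,A)=0$, the group $\gExt^1_{A^o}(Z,A)$ embeds in $\gExt^1_{A^o}(Y_1,A)=0$. The long exact sequence of $0\to Z\to Y_0\to Y\to0$ now shows that $\gExt^i_{A^o}(Y,A)$ embeds in $\gExt^i_{A^o}(Y_0,A)$ for $i\leqslant2$.

(3) A thin module is Goldie torsion, so its GK-dimension is at most $3$. Apply Lemma \ref{parity} with $j=3$.
\end{proof}

The next lemma is a graded version of a standard fact about noetherian bimodules.

\begin{lemma}\label{critical}
Let $N$ be a noetherian bimodule with $\GK N=g\geqslant1$. Then there are a graded prime ideal $P$ and a homogeneous element $x\in\m$ with the following properties.
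\begin{itemize}
\item[(1)] $N$ has a quotient bimodule $\bar N$ of GK-dimension $g$ such that $\bar NP=0$ and right multiplication by $x$ is injective on $\bar N$.
\item[(2)] For every noetherian bimodule $N_1$ with $N_1P=0$, the kernel of right multiplication by $x$ on $N_1$ has GK-dimension less than $g$.
\end{itemize}
\end{lemma}
\begin{proof}
By the noetherian property, $N$ has a graded quotient bimodule $\bar N$ of GK-dimension $g$ all of whose proper graded quotient bimodules have smaller GK-dimension. Then every nonzero graded sub-bimodule of $\bar N$ has GK-dimension $g$. Let $P$ be the right annihilator of $\bar N$.

Suppose that a graded ideal $I=\sum_{i=1}^nAa_i$, with the $a_i$ homogeneous, kills a nonzero graded sub-bimodule $N'$ of $\bar N$ on the right. As a left module, $\bar NI=\sum_i\bar Na_i$ is then a quotient of a finite direct sum of shifts of $\bar N/N'$. So $\GK\bar NI<g$, and hence $\bar NI=0$. It follows that $P$ is prime.

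Since $\bar N$ is finitely generated on the left, $A/P$ embeds in a finite direct sum of shifts of $\bar N$. Since $\bar N$ is also a finitely generated right $A/P$-module, $\GK A/P=g$. In particular, $P\neq\m$.

By the graded Goldie theorem \cite{GS}, the homogeneous regular elements of $A/P$ form an Ore set, and the essential ideal $\m/P$ contains one of them. Let $x\in\m$ be a homogeneous lift of such an element.

Let $N_1$ be as in (2), and let $T$ be its torsion submodule with respect to this Ore set, acting on the right. Then $T$ is a graded sub-bimodule. As a right module, it is a quotient of a finite direct sum of shifts of modules $(A/P)/c(A/P)$, with $c$ homogeneous and regular. The Hilbert series of such a module is $(1-t^{\deg c})H_{A/P}$. So $\GK T<g$, which proves (2).

For $N_1=\bar N$, this inequality forces $T=0$, which proves (1).
\end{proof}

\begin{proposition}\label{estimates}
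Let $N$ be a noetherian bimodule.
\begin{itemize}
\item[(1)] If $N$ is thin as a left module, then $\GK N\leqslant1$.
\item[(2)] If $\GK N\leqslant1$, then $R^i\Gamma_{A^o}(N)=0$ for all $i\geqslant2$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{thin}(3), it suffices to exclude $\GK N=3$. In that case, choose $P$ and $x$ as in Lemma \ref{critical}. Let $m=\deg x$ and $N_1=N/NP$. Since $N_1$ maps onto $\bar N$, it has GK-dimension $3$. Consider the left module
\[
Y=N_1/N_1x=N/N(P+Ax).
\]
Right multiplication by a finite set of homogeneous generators of the left ideal $P+Ax$ presents $Y$ as the cokernel of a map from a finite direct sum of shifts of $N$ to $N$. So $Y$ is thin by Lemma \ref{thin}(2).

On the other hand, let $K$ be the kernel of right multiplication by $x$ on $N_1$. Then $\GK K\leqslant2$ and
\[
H_Y=(1-t^m)H_{N_1}+t^mH_K.
\]
The first summand has a double pole at $1$. The second has at most a double pole. Both are nonnegative on the interval $(0,1)$. Hence $\GK Y=2$, which contradicts Lemma \ref{thin}(3).

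(2) The claim is clear if $N$ is finite-dimensional. For $\GK N=1$, we use induction on $e(N)$. Choose $\bar N$ and $x$ as in Lemma \ref{critical}, and let $m=\deg x$. The kernel of $N\to\bar N$ is either finite-dimensional or of smaller multiplicity. So it suffices to treat $\bar N$.

The Hilbert series $(1-t^m)H_{\bar N}$ of $\bar N/\bar Nx$ has no pole at $1$. So this left module is finite-dimensional. Therefore
\[
R^i\Gamma_{A^o}(\bar N)(-m)\cong R^i\Gamma_{A^o}(\bar N)\qquad\text{for }i\geqslant2.
\]
These spaces are bounded above, so they are zero.
\end{proof}

\subsection{Graded reflexive ideals}
For an ideal $L$, we form the groups $\gExt^i_A(L,L)$ using the right module structure. They are left $A$-modules through the left action on the second argument. They are finitely generated, being subquotients of finite direct sums of shifts of ${}_AL$.

\begin{proposition}\label{endomorphisms}
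Let $L$ be a nonzero graded reflexive ideal of $A$. Then $\gEnd_A(L)=A$, and $\gExt^1_A(L,L)$ is finite-dimensional.
\end{proposition}
\begin{proof}
Let $N=\gExt^1_A(L,A)$ and $N_2=\gExt^2_A(L,A)$. Then $N_2$ is finite-dimensional. By Lemmas \ref{basic}(4) and \ref{thin}(1) and Proposition \ref{estimates}(1), $\GK N\leqslant1$.

Consider the spectral sequence
\[
\Tor_r^A(L,\gExt^q_A(L,A))\Longrightarrow\gExt^{q-r}_A(L,L).
\]
It shows that $\gExt^2_A(L,L)\cong L\otimes_AN_2$ is finite-dimensional. It also shows that $\gExt^1_A(L,L)$ is built from subquotients of $L\otimes_AN$ and $\Tor^A_1(L,N_2)$. The second space is finite-dimensional. The first is a quotient, as a graded vector space, of a finite direct sum of shifts of $N$. Hence
\begin{equation}\label{ext-small}
\GK\gExt^1_A(L,L)\leqslant1.
\end{equation}

Let $O=\gEnd_A(L)=\{q\in F\mid qL\subseteq L\}$ and $C=O/A$. Since $O$ is a sub-bimodule of $L^*$, both $O$ and $C$ are noetherian bimodules. By \eqref{euler},
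\begin{equation}\label{defect}
H_C-H_{\gExt^1_A(L,L)}+H_{\gExt^2_A(L,L)}=\frac{f_L(t)f_L(t^{-1})-1}{p(t)}.
\end{equation}
We have $f_L(1)=1$, because $A/L$ is Goldie torsion. So the numerator vanishes at $1$. It is also invariant under $t\mapsto t^{-1}$, so it is either zero or vanishes to even order. Thus the right-hand side of \eqref{defect} has either a double pole or no pole at $1$. Together with \eqref{ext-small}, this gives $\GK C\leqslant2$.

We next compute the left local cohomology of $C$. A free presentation $F_1\to F_0\to L\to0$ of right modules gives an exact sequence of left modules
\[
0\to O\to\gHom_A(F_0,L)\to\gHom_A(F_1,L)\to T\to0.
\]
The two middle terms are finite direct sums of shifts of ${}_AL$. By Lemma \ref{basic}(3) and Theorem \ref{duality}(2), $\depth_{A^o}L\geqslant2$ and $R^2\Gamma_{A^o}(L)$ is finite-dimensional. It follows that $\depth_{A^o}O\geqslant2$ and that there is an exact sequence
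\[
\Gamma_{A^o}(T)\to R^2\Gamma_{A^o}(O)\to R^2\Gamma_{A^o}(\gHom_A(F_0,L)).
\]
So $R^2\Gamma_{A^o}(O)$ is finite-dimensional. Since $A$ has depth $4$, we have $R^i\Gamma_{A^o}(C)\cong R^i\Gamma_{A^o}(O)$ for $i\leqslant2$. Moreover, $C$ is Goldie torsion. By Theorem \ref{duality}(1), $\gExt^i_{A^o}(C,A)$ is therefore finite-dimensional for all $i\neq1$.

Lemma \ref{parity} now excludes $\GK C=2$. So $\GK C\leqslant1$, and Proposition \ref{estimates}(2) gives $R^3\Gamma_{A^o}(C)=0$. In other words, $\gExt^1_{A^o}(C,A)=0$. Thus $C$ is isomorphic to a direct summand of the left module $O\subseteq F$. As $C$ is Goldie torsion, $C=0$.

By \eqref{ext-small}, the left-hand side of \eqref{defect} now has at most a simple pole at $1$. Hence it has no pole there, and $\gExt^1_A(L,L)$ is finite-dimensional.
\end{proof}

\begin{theorem}\label{graded}
Every nonzero graded reflexive ideal of $A$ is generated by a homogeneous normal element.
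\end{theorem}
\begin{proof}
Let $L$ be such an ideal, let $E=R^2\Gamma_A(L)$, and regard $X=X_L$ as a complex of bimodules. Then $G=R\gHom_A(L,X)$ is a complex of left $A$-modules.

By Lemma \ref{complex}(1) and Proposition \ref{endomorphisms}, $H^i(G)=0$ for $i<-1$ and $H^{-1}(G)\cong A$. There is also an exact sequence
\[
\gExt^1_A(L,L)\to H^0(G)\to\gHom_A(L,E),
\]
so $H^0(G)$ is finite-dimensional.

Computing $G$ from a free resolution of $L$, we see that it is an iterated extension of graded shifts of $X$, $X[-1]$ and $X[-2]$. So $\depth_{A^o}G\geqslant2$ by Lemma \ref{complex}(4). The triangle $A[1]\to G\to\tau_{\geqslant0}G$ gives an exact sequence
\[
R^0\Gamma_{A^o}(G)\to\Gamma_{A^o}(H^0(G))\to R^2\Gamma_{A^o}(A),
\]
whose outer terms are zero. Since $H^0(G)$ is finite-dimensional, it is zero.

By Lemma \ref{complex}(3), this means that $\gExt^1_{\cA}(\pi L,\pi L)=0$. Theorem \ref{splitting} shows that $L$ is a free right module. It has rank one, so $L=fA$ with $f$ homogeneous. Finally, $fAf^{-1}=\gEnd_A(L)=A$, so $f$ is normal.
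\end{proof}

\section{Unique factorization and its consequences}\label{section-factorization}

We now pass from graded ideals to arbitrary ideals, following the pattern of Nagata's criterion for factoriality. We will use the following observation. If $J$ is a reflexive ideal and $h$ is normal, then $hJh^{-1}$ is again a reflexive ideal. So $Jh^{\pm1}$ is a reflexive right module, being a left multiple of a conjugate of $J$.

\subsection{Reflexive ideals}

\begin{lemma}\label{prime-factor}
Every homogeneous normal element $h$ of positive degree can be written as $h=h'h_1$, where $h'$ and $h_1$ are homogeneous and normal and $Ah_1$ is a prime ideal.
\end{lemma}
\begin{proof}
Among the homogeneous normal elements $h_1$ of positive degree with $h\in Ah_1$, choose one of least degree. Write $h=h'h_1$. Then $h'$ is homogeneous and normal.

Let $I_1,I_2$ be graded ideals containing $h_1A$ such that $I_1I_2\subseteq h_1A$ and $I_2\neq h_1A$. By Theorem \ref{graded}, $I_2^{**}=gA$ for a homogeneous normal element $g$. The ideal $gA$ properly contains $h_1A$, so $\deg g<\deg h_1$. By minimality, $\deg g=0$.

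Hence $I_2^*=A$. Since $h_1^{-1}I_1\subseteq I_2^*$, we obtain $I_1\subseteq h_1A$. So $h_1A$ is graded prime, and hence prime.
\end{proof}

\begin{lemma}\label{homogeneous}
A reflexive ideal $J$ which contains a nonzero homogeneous element is generated by a homogeneous normal element.
\end{lemma}
\begin{proof}
If $u\in J$ is nonzero and homogeneous, then $(AuA)^{**}\subseteq J$. By Theorem \ref{graded}, $J$ therefore contains a homogeneous normal element $h$. We use induction on $\deg h$. If $\deg h=0$, then $J=A$. Otherwise, write $h=h'h_1$ as in Lemma \ref{prime-factor}.

If $J\subseteq Ah_1$, then $Jh_1^{-1}$ is a reflexive ideal containing $h'$. The claim follows from the induction hypothesis.

Suppose that $J\not\subseteq Ah_1$. Let $q\in J^*$ and $a=qh\in A$. Then
\[
a\,(h_1^{-1}Jh_1)=qh'Jh_1\subseteq qJh_1\subseteq Ah_1.
\]
The ideal $h_1^{-1}Jh_1$ is not contained in the prime ideal $Ah_1$. So $a\in Ah_1$, that is, $qh'\in A$. As $q$ was arbitrary, $h'\in J^{**}=J$, and the induction hypothesis applies again.
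\end{proof}

\begin{theorem}\label{factorial}
Every nonzero reflexive ideal of $A$ is generated by a normal element, and $A$ is a maximal order in $F$.
\end{theorem}
\begin{proof}
Let $I$ be a nonzero reflexive ideal. Let $Q\subseteq F$ be the localization of $A$ at its nonzero homogeneous elements. Every nonzero homogeneous element of $Q$ is a unit, and $IQ$ is a two-sided ideal of $Q$ by \cite[Proposition 2.1.16]{MR}.

Define the \emph{width} of a nonzero element of $Q$ as the difference between the highest and lowest degrees of its components. Choose $c\in IQ$ of least width, normalized so that its lowest component is $1$. For a homogeneous unit $u$, the element $ucu^{-1}-c$ lies in $IQ$ and is either zero or of smaller width. So it is zero, and $c$ is central. Division with remainder gives $IQ=cQ$.

Let $J=c^{-1}I$. This is a sub-bimodule of $Q$, finitely generated on both sides, and $JQ=Q$. Clearing denominators in an expression for $1$, we find a nonzero homogeneous element $s\in A\cap J$.

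Since $J$ is finitely generated on the left, there is a nonzero homogeneous $u\in A$ with $Ju\subseteq A$. Then $J\subseteq(AuA)^*$. By Theorem \ref{graded}, $(AuA)^*=Ag^{-1}$ for a homogeneous normal element $g$. So $Jg$ is a reflexive ideal of $A$ containing $sg$. By Lemma \ref{homogeneous}, $Jg=fA$ for a normal element $f$. Therefore $I=wA=Aw$, where $w=cfg^{-1}$.

Now let $I$ be any nonzero ideal, and write $I^{**}=wA=Aw$. If $q\in F$ and $qI\subseteq I$, then $qI^{**}\subseteq I^{**}$, and so $q\in wAw^{-1}=A$. Applying this to $A^o$ shows that $Iq\subseteq I$ also implies $q\in A$. Hence $A$ is a maximal order by \cite[Proposition 5.1.4]{MR}.
\end{proof}

\begin{remark}
Theorem \ref{factorial} also holds for a noetherian AS-regular domain $A'$ of global and GK-dimension $d<4$. Indeed, $A=A'[y_1,\dots,y_{4-d}]$ satisfies Hypothesis \ref{hyp}, and a nonzero reflexive ideal $I$ of $A'$ extends to a reflexive ideal $IA=wA$. The element $w$ divides the elements of $I$, so it has degree zero in the $y_i$. Hence $w\in A'$ and $I=wA'=A'w$.
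\end{remark}

\subsection{Hypersurfaces and central elements}

\begin{corollary}\label{hypersurface}
Let $P$ be a graded prime ideal of $A$ with $\GK A/P=3$. Then $P$ is generated by a homogeneous normal element, and $A/P$ is AS-Gorenstein of dimension $3$.
\end{corollary}
\begin{proof}
Let $M$ be a second syzygy of the right module $A/P$. The noetherian bimodule $\gExt^3_A(A/P,A)\cong\gExt^1_A(M,A)$ is thin by Lemma \ref{thin}(1). So it has GK-dimension at most $1$ by Proposition \ref{estimates}(1). By \eqref{functional},
\[
H_{\gExt^2_A(A/P,A)}-H_{\gExt^1_A(A/P,A)}\sim-e(A/P)(1-t)^{-3}\qquad\text{as }t\to1^-.
\]
Thus $P^*/A\cong\gExt^1_A(A/P,A)$ is nonzero. By Theorem \ref{graded}, $P^{**}=fA$ for a homogeneous normal element $f$ of positive degree.

Write $P=fP'$, where $P'$ is a graded ideal. Since $P$ is prime, either $f\in P$ or $P'\subseteq P$. The second case gives $P\subseteq fP$, which is impossible by degrees. So $P=fA$. The last assertion follows from the Rees lemma; see \cite[Section 3]{Le}.
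\end{proof}

\begin{corollary}\label{centre}
Every nonzero central element of $F$ has the form $fg^{-1}$, where $f$ and $g$ are normal elements of $A$. In particular, if all normal elements of $A$ are scalars, then the centre of $F$ is $k$.
\end{corollary}
\begin{proof}
Let $q\neq0$ be central in $F$. Then $I=A\cap q^{-1}A$ is a nonzero two-sided ideal. It is reflexive, because $1$ and $q$ lie in $I^*$. By Theorem \ref{factorial}, $I=gA$ with $g$ normal. The element $f=qg$ lies in $A$, and it is normal because $q$ is central.
\end{proof}

\section{Illustrative examples}\label{examples}

In this section, $k=\mathbb{C}$.

\subsection{An algebra which is not connected}
The proof of Theorem \ref{splitting} uses connectedness to see that the Euler characteristic of a pair of finite-dimensional modules is zero. The theorem fails without it.

\begin{example}
Let $S=k[x_1,\dots,x_4]$, let $G=\mu_4$ act on $S_1$ by scalars, and let $B=S\#G$. Then $B$ is a noetherian graded Calabi--Yau algebra of global and GK-dimension $4$, but $B_0\neq k$.

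Let $M$ be the kernel of the multiplication map $S_1\otimes_kS\to S$, with its natural $G$-action. It is a reflexive $B$-module of projective dimension $2$. Its sheaf on $\mathbb{P}^3$ is the cotangent bundle $\Omega$, and
\[
\operatorname{Ext}^1_{\qgr B}(\cM,\cM(n))\cong H^1\big(\mathbb{P}^3,\mathcal{E}nd(\Omega)(n)\big)^G.
\]
By Bott's theorem, the cohomology group on the right is nonzero only for $n=-1$. In that degree, $G$ acts through a faithful character. Hence $\gExt^1_{\cB}(\cM,\cM)=0$, although $M$ is not projective.
\end{example}

\subsection{One-sided ideals}
Over a commutative regular local ring, every reflexive module of rank one is free. Under Hypothesis \ref{hyp} this is false, so Theorem \ref{graded} depends on the bimodule structure.

\begin{example}
Let $W$ be the first Weyl algebra, and let
\[
H=k\langle x,y,z\rangle/(xy-yx-z^2,\ xz-zx,\ yz-zy)
\]
be its Rees algebra. The polynomial extension $A=H[w]$ satisfies Hypothesis \ref{hyp}.

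The algebra $W$ is a hereditary domain with a right ideal $I$ that is not principal; see \cite{MR}. Let $\tilde I\subseteq H$ be the homogenization of $I$, and let $M$ be the reflexive hull of $\tilde I\otimes_HA$. Then $M$ is a graded reflexive right ideal of $A$. Taking duals commutes with inverting $z$, and $I$ is projective. So setting $z=1$ and $w=0$ in $M$ gives back $I$.

Hence $M$ is not principal. By Theorem \ref{splitting}, $\gExt^1_{\cA}(\cM,\cM)\neq0$.
\end{example}

\end{document}
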